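\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

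\title{The asymptotic Fermat conjecture holds for almost all coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a totally real number field. The asymptotic Fermat conjecture predicts that, for nonzero $a,b,c\in\OO_K$ with $a\pm b\pm c\neq 0$, the equation $ax^p+by^p+cz^p=0$ has no solution in $(K^\times)^3$ once the prime $p$ is large. We prove this unconditionally for $100\%$ of the triples $(a,b,c)$, with a power saving. In a box containing about $X^3$ triples, only $O(X^{7/3+\eps})$ give an equation that has a nonzero solution for infinitely many exponents.

The new ingredient is a count, valid over every number field, of the solutions of $\lambda+\mu=1$ whose radical is a product of three ideals of norm at most $X$. No restriction is placed on the heights of the solutions. The theorem on Fermat equations follows from this count by modularity and level lowering.
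\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equations
\begin{equation}\label{eq:fermat}
ax^n+by^n+cz^n=0,
\end{equation}
where the nonzero coefficients $a,b,c$ are fixed and the exponent $n$ grows. If $a\pm b\pm c=0$ for some choice of signs, there is a solution for every odd $n$. For all other coefficients, the \emph{asymptotic Fermat conjecture} asserts that there is no solution with $xyz\neq0$ when $n$ is a sufficiently large prime; see \cite{DS} and \cite[Conjecture 7.1]{CCH} over $\Q$, and \cite[Conjecture 7.1]{OS} over number fields. It would follow from the $abc$ conjecture. We show unconditionally that it holds for almost all coefficients.

We begin with the statement over $\Q$.

\begin{theorem}\label{thm:Q}
Let $\eps>0$. All but $O_\eps(X^{7/3+\eps})$ of the triples of nonzero integers $(a,b,c)$ with $|a|,|b|,|c|\leq X$ have the following property: for every sufficiently large integer $n$, the only rational solution of \eqref{eq:fermat} is $(0,0,0)$.
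\end{theorem}

The meaning of ``sufficiently large'' is allowed to depend on $(a,b,c)$.

\medskip

For a number field $K$, call a triple of nonzero elements $a,b,c\in\OO_K$ \emph{exceptional} if \eqref{eq:fermat} has a nonzero solution in $K^3$ for infinitely many positive integers $n$. Let $\BB(X)$ be the set of nonzero elements of $\OO_K$ all of whose conjugates have absolute value at most $X^{1/[K:\Q]}$. Then $|\BB(X)|\asymp X$, and Theorem \ref{thm:Q} is a special case of the next result.

\begin{theorem}\label{thm:K}
Let $K$ be a totally real number field, let $X\geq2$, and let $\eps>0$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item The number of exceptional triples $(a,b,c)\in\BB(X)^3$ is $O_{K,\eps}(X^{7/3+\eps})$.
\item For each nonzero $c\in\OO_K$, the number of pairs $(a,b)\in\BB(X)^2$ such that $(a,b,c)$ is exceptional is $O_{K,c,\eps}(X^{5/3+\eps})$.
\end{enumerate}
\end{theorem}

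\begin{remark}
Because the saving is a power of $X$, the theorem also applies to thin sets of coefficients. For instance, the conjecture over $\Q$ holds for $100\%$ of the triples of primes.
\end{remark}

\begin{remark}
The triples with $a+b+c=0$ are exceptional, so the exponent $7/3$ cannot be replaced by anything less than $2$. The conjecture predicts that $2$ is the truth, and we do not reach this. We also do not make the threshold for $n$ effective.
\end{remark}

The conjecture is known over $\Q$ for $(1,1,1)$ by Wiles \cite{Wiles}, and for $(1,1,2^r)$ by Ribet \cite{Ribet} and Darmon--Merel \cite{DM}. Mazur treated $(1,1,q^r)$, where $q$ is an odd prime that is neither a Fermat nor a Mersenne prime; see \cite[p.~204]{Serre}. His argument was made effective and extended to general coefficients by Kraus \cite{Kraus}. It shows that solutions with large exponent force the existence of an elliptic curve with full $2$-torsion and prescribed bad primes, and hence of a solution of an $S$-unit equation. Dieulefait and Soto \cite{DS} used this to handle coefficients with arbitrarily many prime factors, subject to congruence conditions on those primes. Freitas and Siksek \cite{FS} carried the method over to totally real fields when $a=b=c=1$, and criteria for other coefficients were given by Deconinck \cite{Dec} and Sahoo \cite{Sahoo}.

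A triple whose three valuations at some prime are pairwise distinct is not exceptional, for a trivial local reason. Among pairwise coprime triples, however, the families for which we have found the conjecture proved in the literature have density zero.

\begin{remark}
There are density results in other directions. Halberstadt and Kraus \cite{HK} fix odd, pairwise coprime coefficients and exclude a positive proportion of prime exponents. The papers \cite{FS,Sahoo,RQ} fix the coefficients and vary a real quadratic field. Browning and Dietmann \cite{BD} fix $n$ and show that the locally soluble equations \eqref{eq:fermat} have density zero. The last result does not control the exceptional set, which involves infinitely many exponents at once.
\end{remark}

\medskip

We deduce Theorem \ref{thm:K} by showing that the relevant unit equation is rarely soluble. For $\lambda\in K\setminus\{0,1\}$, define the pairwise coprime ideals
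\[
\fr_0(\lambda):=\prod_{\ord_\fp(\lambda)>0}\fp,\qquad
\fr_1(\lambda):=\prod_{\ord_\fp(1-\lambda)>0}\fp,\qquad
\fr_\infty(\lambda):=\prod_{\ord_\fp(\lambda)<0}\fp,
\]
and call their product $\fr(\lambda)$ the \emph{radical} of $\lambda$.

\begin{theorem}\label{thm:count}
Let $K$ be any number field, let $k\in\{2,3\}$, let $X\geq1$, and let $\eps>0$. The number of $\lambda\in K\setminus\{0,1\}$ whose radical is a product of $k$ integral ideals, each of norm at most $X$, is
\[
O_{K,\eps}\bigl(X^{(2k+1)/3+\eps}\bigr).
\]
\end{theorem}

For comparison, summing Evertse's bound \cite{Eve84} for the $S$-unit equation over all possible radicals gives $O(X^{k+\eps})$. This exceeds the total number of coefficients under consideration.

\subsection*{Method of proof}
In Section \ref{sec:modular} we attach to each exceptional triple, apart from some obvious ones, an element $\lambda$ whose radical is essentially that of $abc$. This step is Mazur's argument, in the form developed in \cite{Kraus,FS}, and is the only one that needs $K$ to be totally real. We keep track of the exact set of odd bad primes. Their presence also removes the need to assume the Eichler--Shimura conjecture.

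Theorem \ref{thm:count} is proved in Section \ref{sec:count} by combining two estimates. If two of the ideals $\fr_0,\fr_1,\fr_\infty$ are small, we record those two and only part of the third. A quantitative form of Roth's theorem shows that few $\lambda$ have the same record. Otherwise we fix the smallest ideal, say $\fr_1$, and view each $\lambda$ as an edge joining $\fr_0(\lambda)$ to $\fr_\infty(\lambda)$. After sorting by approximate valuations, in the manner of Mahler, the alternating product of the edges around a hexagon has small height. It is also very close to $1$ at the fixed places, so it equals $1$. This exact relation turns the walks of length three between two vertices into solutions of a single unit equation, from which the primes of the intermediate vertices have cancelled. There are therefore few such walks, and the graph is sparse.

The study of graphs by means of unit equations goes back to Gy\H{o}ry \cite{Gy80}. The device of bounding the number of edges by counting walks with no vanishing subsum comes from work on unit distances by Schwartz, Solymosi, and de Zeeuw \cite{SSZ} and Schwartz \cite{Sch}.

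\subsection*{Notation}
Throughout, $K$ is a number field of degree $d$, and $\Nm$ is the norm on ideals. Implied constants may depend on $K$ and $\eps$, and the value of $\eps$ may change from line to line. A prime of $K$ is \emph{odd} if it does not divide $2$. We write $\omega(\fn)$ for the number of primes dividing $\fn$, and often use the standard estimate
\begin{equation}\label{eq:divisor}
C^{\omega(\fn)}\ll_{C}(\Nm\fn)^\eps\qquad(C\geq1).
\end{equation}
Absolute values are normalized so that the product formula holds and $h(x)=\sum_v\log^+|x|_v$ is the absolute logarithmic height. Thus an infinite place $v$ of local degree $d_v$, given by an embedding $\sigma$, has $|x|_v=|\sigma x|^{d_v/d}$. For a finite set $S$ of places containing the infinite ones, $\OO_S^\times$ is the group of $S$-units.

\section{Fermat equations and the unit equation}\label{sec:modular}

In this section $K$ is totally real.

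\subsection{Preliminaries on elliptic curves}
Let $E/K$ be an elliptic curve of conductor $\cN$, and let $p$ be a rational prime. Write $\rhobar_{E,p}$ for the Galois representation on $E[p]$. For a prime $\fq$ of $K$, let $I_\fq$ be an inertia group and let $\Delta_\fq$ be the minimal discriminant of $E$ at $\fq$. Let $\cN_p$ be obtained from $\cN$ by removing the primes $\fq$ of multiplicative reduction with $p\mid\ord_\fq(\Delta_\fq)$.

We need the following results, which we quote in the form given by Freitas and Siksek.

\begin{theorem}\label{thm:modular}
There are a constant $p_K$ and a finite set $J_K\subset K$ such that the following hold for every prime $p>p_K$ and every elliptic curve $E/K$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $j(E)\notin J_K$, then $E$ is modular.
\item If $E$ is semistable at all primes above $p$, then $\rhobar_{E,p}$ is irreducible.
\item Suppose that $E$ is modular, and that at each $\fq\mid p$ it is semistable with $p\mid\ord_\fq(\Delta_\fq)$. Then $\rhobar_{E,p}\cong\rhobar_{\ff,\varpi}$ for a Hilbert newform $\ff$ of parallel weight $2$ and level $\cN_p$, and a prime $\varpi\mid p$ of its field of eigenvalues.
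\item Suppose in {\upshape(iii)} that $\ff$ has rational eigenvalues. Suppose also that $E$ has potentially multiplicative reduction at a prime $\fq\nmid p$ with $p\mid\#\rhobar_{E,p}(I_\fq)$ and $p\nmid(\Nm\fq)^2-1$. Then there is an elliptic curve over $K$ of conductor $\cN_p$ with the same $L$-function as $\ff$.
\item For $\fq\nmid p$, we have $p\mid\#\rhobar_{E,p}(I_\fq)$ if and only if $\ord_\fq(j(E))$ is negative and prime to $p$.
\end{enumerate}
\end{theorem}

These are, in order, Theorems 5, 6, and 7, Corollary 2.2, and Lemma 3.4 of \cite{FS}. Part (i) is due to Freitas, Le Hung, and Siksek \cite{FLS}. Part (ii) is stated in \cite{FS} for Galois $K$, and the general case follows by passing to the Galois closure. Part (iii) rests on work of Fujiwara, Jarvis, and Rajaei, and part (iv) on work of Blasius and Hida.

An elliptic curve with all of its $2$-torsion defined over $K$ has $j$-invariant
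\[
j(\lambda)=2^8\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(1-\lambda)^2}
\]
for some $\lambda\in K\setminus\{0,1\}$. For an odd prime $\fq$, inspection of this formula gives
\begin{equation}\label{eq:jval}
\begin{cases}
\ord_\fq(j(\lambda))\geq0&\text{if }\fq\nmid\fr(\lambda),\\
\ord_\fq(j(\lambda))=-2\max\bigl(|\ord_\fq(\lambda)|,|\ord_\fq(1-\lambda)|\bigr)&\text{if }\fq\mid\fr(\lambda).
\end{cases}
\end{equation}

\subsection{Mazur's argument}

\begin{definition}
A triple $(a,b,c)$ is \emph{elementary} if $a\pm b\pm c=0$ for some choice of signs, or if two of its entries agree up to sign. We write $\Sigma(a,b,c)$ for the set of odd primes at which the valuations of $a,b,c$ are not all equal.
\end{definition}

\begin{proposition}\label{prop:mazur}
Let $(a,b,c)$ be exceptional and not elementary. Then there exists $\lambda\in K\setminus\{0,1\}$ such that the set of odd primes dividing $\fr(\lambda)$ is exactly $\Sigma(a,b,c)$.
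\end{proposition}

\begin{proof}
Put $\Sigma=\Sigma(a,b,c)$. If $\Sigma$ is empty we may take $\lambda=-1$, so assume that it is not. We use repeatedly that an element of $K^\times$ which is an $n$th power for infinitely many $n$ is a root of unity, and so equals $\pm1$.

We first reduce to prime exponents. No ratio of two coefficients is $\pm1$, so only finitely many $n$ admit a nonzero solution with $xyz=0$. Thus infinitely many $n$ admit a solution with $xyz\neq0$, and the set of these $n$ is closed under taking divisors. Suppose that it contains only finitely many primes. Then it contains every power of some prime $l$. A solution of exponent $l^{i+2}$ gives a point on the curve of exponent $l^2$ whose coordinate ratios are nonzero $l^i$th powers. That curve has finitely many $K$-points by Faltings's theorem \cite{Fal}, so one point occurs for infinitely many $i$. Its coordinate ratios are $\pm1$, which gives $a\pm b\pm c=0$, a contradiction.

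Hence there is an infinite set $\mathcal P$ of primes $p$ for which there is a solution $(x,y,z)$ of exponent $p$ with $xyz\neq0$. We will shrink $\mathcal P$ several times, always keeping it infinite. Fix integral ideals representing the ideal classes of $K$, and scale each solution so that $x,y,z$ generate one of them. Let $T$ be the finite set of primes dividing $2abc$ or one of these representatives. We may assume that each $p\in\mathcal P$ is odd, exceeds $p_K$ and all valuations of $abc$, and is prime to $\Nm\fq\,((\Nm\fq)^2-1)$ for every $\fq\in T$.

Put $(u,v,w)=(ax^p,by^p,cz^p)$ and consider the Frey curve
\[
E_p:\ \eta^2=\xi(\xi-u)(\xi+v).
\]
It has discriminant $16(uvw)^2$ and $j$-invariant $j(-v/u)$. A prime $\fq\notin T$ divides at most one of $u,v,w$. At such a prime the model is minimal and semistable, and $p\mid\ord_\fq(\Delta_\fq)$. So $\cN_p$ is supported on $T$. As conductor exponents are bounded in terms of $K$, there are only finitely many possibilities for $\cN_p$.

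If $j(E_p)\in J_K$ for infinitely many $p$, then $v/u$, and hence also $w/u$, is constant along an infinite set of $p$. The same is then true of $(y/x)^p$ and $(z/x)^p$, so these equal $\pm1$ and the triple is elementary. We may therefore assume that every $E_p$ is modular. By Theorem \ref{thm:modular}(ii) and (iii), we may assume further that $\rhobar_{E_p,p}$ is irreducible and arises from one and the same newform $\ff$ for all $p\in\mathcal P$.

Fix $\fq\notin T$. For $p\in\mathcal P$ prime to $\fq$, the eigenvalue $a_\fq(\ff)$ is congruent, modulo a prime above $p$, to $a_\fq(E_p)$ if $E_p$ has good reduction at $\fq$, and to $\pm(\Nm\fq+1)$ otherwise. These rational integers are bounded independently of $p$. They are all congruent to $\Nm\fq+1$ modulo $4$, because $E_p$ has full $2$-torsion and $\Nm\fq$ is odd. Since $\mathcal P$ is infinite, $a_\fq(\ff)$ equals one of them. Thus
\begin{equation}\label{eq:mod4}
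a_\fq(\ff)\in\Z\quad\text{and}\quad a_\fq(\ff)\equiv\Nm\fq+1\pmod 4\qquad\text{for all }\fq\notin T.
\end{equation}
By strong multiplicity one, all eigenvalues of $\ff$ are rational.

Next let $\fq\nmid p$ be any odd prime. Since $u+v+w=0$, the two smallest of the valuations of $u,v,w$ at $\fq$ coincide. Let $e\geq0$ be the amount by which the third exceeds them. These three valuations are congruent modulo $p$ to those of $a,b,c$, so $p\nmid e$ if and only if $\fq\in\Sigma$. By \eqref{eq:jval}, the valuation of $j(E_p)$ is $-2e$ if $e>0$, and is nonnegative if $e=0$. Theorem \ref{thm:modular}(v) now gives
\begin{equation}\label{eq:inertia}
p\mid\#\rhobar_{E_p,p}(I_\fq)\quad\Longleftrightarrow\quad\fq\in\Sigma.
\end{equation}
In particular, any prime of $\Sigma$ satisfies the hypotheses of Theorem \ref{thm:modular}(iv). Fix an elliptic curve $E'/K$ with the same $L$-function as $\ff$ and with good reduction outside $T$.

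For $p\in\mathcal P$, comparison of traces and irreducibility give $\rhobar_{E',p}\cong\rhobar_{E_p,p}$. Choose $p\in\mathcal P$ dividing none of the negative valuations of $j(E')$. Applying Theorem \ref{thm:modular}(v) to $E'$ at the odd primes of $T$, and using \eqref{eq:inertia}, we find that $\Sigma$ is exactly the set of odd primes at which $E'$ has potentially multiplicative reduction. This property is invariant under isogeny.

Finally, \eqref{eq:mod4} says that the number of points of $E'$ modulo $\fq$ is divisible by $4$ for all $\fq\notin T$. By a theorem of Katz \cite[Theorem 2]{Katz}, it follows that $E'$ is $K$-isogenous to a curve whose $K$-rational torsion subgroup has order divisible by $4$. Either this curve has full $2$-torsion, or it has a $K$-point $P$ of order $4$ and its quotient by $\langle2P\rangle$ has full $2$-torsion. In both cases some curve isogenous to $E'$ has $j$-invariant $j(\lambda)$ with $\lambda\in K\setminus\{0,1\}$. The proposition follows from \eqref{eq:jval}.
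\end{proof}

\section{Counting solutions of the unit equation}\label{sec:count}

In this section $K$ is an arbitrary number field. For $\lambda\in K\setminus\{0,1\}$, define vectors $\ell(\lambda)$ and $m(\lambda)$, indexed by the places of $K$, by
\[
\ell_v(\lambda):=\log|\lambda|_v,\qquad m_v(\lambda):=\log^+\frac1{|1-\lambda|_v}.
\]
The first is supported on the infinite places and the primes dividing $\fr_0(\lambda)\fr_\infty(\lambda)$. The second is supported on the infinite places and the primes dividing $\fr_1(\lambda)$. Writing $\|\cdot\|_1$ for the sum of the absolute values of the coordinates, we have
\begin{equation}\label{eq:norms}
\|\ell(\lambda)\|_1=2h(\lambda),\qquad\|m(\lambda)\|_1=h(1-\lambda),\qquad|h(1-\lambda)-h(\lambda)|\leq\log2.
\end{equation}

\subsection{Preliminaries on Diophantine approximation}
We use three known theorems. The first is a two-dimensional case of Evertse's quantitative Subspace Theorem. For $\mathbf x\in K^2$, let $\|\mathbf x\|_v=\max(|x_1|_v,|x_2|_v)$ if $v$ is finite. If $v$ is infinite and given by $\sigma$, let $\|\mathbf x\|_v$ be the Euclidean norm of $\sigma\mathbf x$ raised to the power $d_v/d$. Put $H_2(\mathbf x)=\prod_v\|\mathbf x\|_v$.

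\begin{theorem}[\cite{Eve96}]\label{thm:roth}
For $0<\delta<1$ there is a constant $C_\delta$ with the following property. Let $S$ be a finite set of places containing the infinite ones, and for each $v\in S$ let $L_v$ be one of the linear forms $x_1$ and $x_1-x_2$. Then the nonzero $\mathbf x\in K^2$ with $H_2(\mathbf x)\geq2$ and
\[
\prod_{v\in S}\frac{|L_v(\mathbf x)|_v\,|x_2|_v}{\|\mathbf x\|_v^2}<H_2(\mathbf x)^{-2-\delta}
\]
lie in at most $C_\delta^{|S|}$ one-dimensional subspaces of $K^2$.
\end{theorem}

The second is the three-term case of the theorem of Evertse, Schlickewei, and Schmidt.

\begin{theorem}[{\cite[Theorem 1.1]{ESS}}]\label{thm:ess}
Let $\Gamma$ be a subgroup of $(K^\times)^3$ of finite rank $r$, and let $\beta\in K^\times$. The equation $u_1+u_2+u_3=\beta$ has at most $\exp(18^9(r+1))$ solutions $(u_1,u_2,u_3)\in\Gamma$ in which no nonempty subsum vanishes.
\end{theorem}

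The third is a weak form of Gy\H{o}ry's bound towards the $abc$ conjecture, which comes from linear forms in logarithms.

\begin{theorem}[\cite{Gy08}]\label{thm:baker}
There is a constant $C_K$ such that $h(\lambda)\leq(2\,\Nm\fr(\lambda))^{C_K}$ for all $\lambda\in K\setminus\{0,1\}$.
\end{theorem}

\subsection{Forgetting part of the radical}
Our first estimate is a quantitative version of Ridout's theorem. It says that the usual exponential bound for the $S$-unit equation survives when $1-\lambda$ has arbitrary prime factors outside $S$, provided that these do not account for too much of its height.

\begin{proposition}\label{prop:fiber}
There is a constant $C$, depending only on $K$, such that for every finite set $S$ of places containing the infinite ones,
\[
\#\Bigl\{\lambda\in\OO_S^\times\setminus\{1\}:\ \sum_{v\in S}m_v(\lambda)\geq\tfrac13h(1-\lambda)\Bigr\}\leq C^{|S|}.
\]
\end{proposition}

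\begin{proof}
Given such a $\lambda$, put $\mathbf x=(\lambda,1)$. For $v\in S$, take $L_v=x_1-x_2$ if $m_v(\lambda)>|\ell_v(\lambda)|$, and $L_v=x_1$ otherwise. Since $\|\mathbf x\|_v\geq\max(1,|\lambda|_v)$, we have
\[
\frac{|L_v(\mathbf x)|_v}{\|\mathbf x\|_v^2}\leq\exp\bigl(-\max(|\ell_v(\lambda)|,m_v(\lambda))\bigr).
\]
The smaller of $|\ell_v(\lambda)|$ and $m_v(\lambda)$ is zero if $v$ is finite, and is at most $(d_v/d)\log2$ if $v$ is infinite. As $\lambda$ is an $S$-unit, $\sum_{v\in S}|\ell_v(\lambda)|=2h(\lambda)$. Therefore
\[
-\log\prod_{v\in S}\frac{|L_v(\mathbf x)|_v}{\|\mathbf x\|_v^2}
\geq2h(\lambda)+\tfrac13h(1-\lambda)-\log2\geq\tfrac73h(\lambda)-\tfrac43\log2.
\]
Moreover $h(\lambda)\leq\log H_2(\mathbf x)\leq h(\lambda)+\frac12\log2$. So $\mathbf x$ satisfies the conditions of Theorem \ref{thm:roth} with $\delta=1/4$ as soon as $h(\lambda)$ exceeds an absolute constant. There are $2^{|S|}$ choices of the forms $L_v$, and distinct $\lambda$ give distinct subspaces. The remaining $\lambda$ number $O(1)$ by Northcott's theorem.
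\end{proof}

\subsection{The graph of solutions}
Our second estimate fixes only one of the three parts of the radical.

\begin{proposition}\label{prop:graph}
Let $R\geq2$, let $1\leq Y,Z\leq R$, and let $\fm$ be a squarefree ideal with $\Nm\fm\leq R$. The number of $\lambda\in K\setminus\{0,1\}$ with
\begin{equation}\label{eq:family}
\fr_1(\lambda)=\fm,\qquad\Nm\fr_0(\lambda)\leq Y,\qquad\Nm\fr_\infty(\lambda)\leq Z
\end{equation}
is $\ll R^\eps\bigl((YZ)^{2/3}+Y+Z\bigr)$.
\end{proposition}

We first construct the graph. Put $t=d+\max\{\omega(\fn):\Nm\fn\leq R^3\}$. By \eqref{eq:divisor}, any constant raised to the power $t$ is $\ll R^\eps$. For $\lambda$ satisfying \eqref{eq:family}, each of $\ell(\lambda)$ and $m(\lambda)$ has at most $t$ nonzero coordinates.

Discard the $O(1)$ elements with $h(\lambda)<8$. For each remaining $\lambda$, let $H\geq8$ be the power of $2$ with $H\leq h(\lambda)<2H$. By Theorem \ref{thm:baker}, only $O(\log R)$ values of $H$ occur. Round every coordinate of $\ell(\lambda)$ and $m(\lambda)$ towards zero to an integer multiple of $H/(20t)$, and call the results $\widetilde\ell(\lambda)$ and $\widetilde m(\lambda)$. Then
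\begin{equation}\label{eq:round}
\|\ell(\lambda)-\widetilde\ell(\lambda)\|_1\leq\frac H{20},\qquad
\|m(\lambda)-\widetilde m(\lambda)\|_1\leq\frac H{20}.
\end{equation}
By \eqref{eq:norms}, both rounded vectors have norm at most $4H$. The number of vectors in $\Z^t$ of norm at most $80t$ is at most $2^t\binom{81t}{t}\leq2^{82t}$. So, for a given $H$, the restriction of either rounded vector to a given set of at most $t$ places takes at most $2^{82t}$ values.

Define the \emph{type} of $\lambda$ to consist of $H$, the vector $\widetilde m(\lambda)$, and the restriction of $\widetilde\ell(\lambda)$ to the infinite places. Since $\fm$ is fixed, there are $\ll R^\eps$ types. It therefore suffices to count the $\lambda$ of one type, which we now fix. Write $\widetilde m$ for the common value of $\widetilde m(\lambda)$.

We make these $\lambda$ the edges of a bipartite graph $G$, in which multiple edges are permitted. The \emph{left vertex} of $\lambda$ is the ideal $\fr_0(\lambda)$ together with the restriction of $\widetilde\ell(\lambda)$ to its prime divisors. The \emph{right vertex} is defined in the same way using $\fr_\infty(\lambda)$. The numbers $n_0$ and $n_\infty$ of left and right vertices satisfy
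\begin{equation}\label{eq:vertices}
n_0\ll R^\eps Y,\qquad n_\infty\ll R^\eps Z.
\end{equation}

By a \emph{walk} we mean a triple of edges $(\lambda_1,\lambda_2,\lambda_3)$ such that $\lambda_1,\lambda_2$ have the same right vertex and $\lambda_2,\lambda_3$ have the same left vertex. It \emph{starts} at the left vertex of $\lambda_1$ and \emph{ends} at the right vertex of $\lambda_3$.

\begin{lemma}\label{lem:hexagon}
The quantity $\lambda_1\lambda_2^{-1}\lambda_3$ depends only on the start and the end of the walk $(\lambda_1,\lambda_2,\lambda_3)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the quotient of the values attached to two walks with the same start and end. It is a product of six edges with exponents $\pm1$. Suppose that $\gamma\neq1$.

For any edge $\lambda$, the vector $\widetilde\ell(\lambda)$ is the sum of three vectors, determined respectively by the type, the left vertex, and the right vertex. Hence $\widetilde\ell(\lambda_1)-\widetilde\ell(\lambda_2)+\widetilde\ell(\lambda_3)$ is the same for the two walks. By \eqref{eq:round} we get $\|\ell(\gamma)\|_1\leq6H/20$, and so
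\begin{equation}\label{eq:upper}
h(1-\gamma)\leq\tfrac3{20}H+\log2.
\end{equation}

On the other hand, every edge satisfies $m_v(\lambda)\geq\widetilde m_v$ at every place $v$. If $v$ is finite and $\widetilde m_v>0$, the elements $x$ with $|1-x|_v\leq e^{-\widetilde m_v}$ form a multiplicative group. Thus $m_v(\gamma)\geq\widetilde m_v$ at all finite places. Now let $v$ be infinite, given by $\sigma$, and put $r=\exp(-\widetilde m_vd/d_v)$. If $r\leq1/2$, every edge satisfies $|\sigma\lambda^{\pm1}-1|\leq2r$, so $|\sigma\gamma-1|\leq(1+2r)^6-1\leq126r$. This gives
\[
m_v(\gamma)\geq\widetilde m_v-\frac{d_v}d\log126.
\]
The same inequality holds if $r>1/2$, since its right side is then negative. Summing over all places and using \eqref{eq:norms} and \eqref{eq:round}, we obtain
\[
h(1-\gamma)\geq\|\widetilde m\|_1-\log126\geq\tfrac{19}{20}H-\log252.
\]
Together with \eqref{eq:upper}, this gives $H\leq\frac54\log504<8$, a contradiction.
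\end{proof}

To a walk we attach the three nonzero elements
\[
u_1=\frac{\lambda_1-1}{\lambda_1},\qquad
u_2=\frac{1-\lambda_2}{\lambda_1},\qquad
u_3=\frac{\lambda_2}{\lambda_1}\Bigl(1-\frac1{\lambda_3}\Bigr).
\]
They determine $\lambda_1,\lambda_2,\lambda_3$ in turn. Writing $\rho=\lambda_1\lambda_2^{-1}\lambda_3$, we have
\begin{equation}\label{eq:telescope}
u_3=\frac{\lambda_3-1}\rho\qquad\text{and}\qquad u_1+u_2+u_3=1-\frac1\rho.
\end{equation}
Call the walk \emph{nondegenerate} if no nonempty subsum of $u_1+u_2+u_3$, including the full sum, is zero.

\begin{lemma}\label{lem:walks}
The number of nondegenerate walks with a given start and end is at most $M:=\exp(18^9(9t+1))$.
\end{lemma}

\begin{proof}
Fix one such walk $(\lambda_1',\lambda_2',\lambda_3')$, if there is any. Let $S$ consist of the infinite places and the primes dividing $\fr(\lambda_1')\fr(\lambda_2')\fr(\lambda_3')$, so that $|S|\leq3t$. By Lemma \ref{lem:hexagon}, all the walks in question have the same $\rho$. This $\rho$ is an $S$-unit, and $\rho\neq1$ by nondegeneracy. We claim that $u_1,u_2,u_3$ are $S$-units for each of these walks $(\lambda_1,\lambda_2,\lambda_3)$. The lemma then follows from \eqref{eq:telescope} and Theorem \ref{thm:ess}, with $\Gamma=(\OO_S^\times)^3$.

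Let $\fp\notin S$. Since $\fp\nmid\fm$, every edge $\lambda$ satisfies
\begin{equation}\label{eq:ord}
\ord_\fp(1-\lambda)=\min(0,\ord_\fp(\lambda)).
\end{equation}
From $\fr_0(\lambda_1)=\fr_0(\lambda_1')$ and $\fr_\infty(\lambda_3)=\fr_\infty(\lambda_3')$ we get $\ord_\fp(\lambda_1)\leq0$ and $\ord_\fp(\lambda_3)\geq0$. By \eqref{eq:ord}, both $u_1$ and $u_3=(\lambda_3-1)/\rho$ are units at $\fp$.

It remains to treat $u_2$. If $\fp$ does not divide $\fr_\infty(\lambda_1)=\fr_\infty(\lambda_2)$, then $\lambda_1$ and $1-\lambda_2$ are units at $\fp$, and so is $u_2$. If $\fp$ does divide this ideal, then it does not divide $\fr_0(\lambda_2)=\fr_0(\lambda_3)$, so $\ord_\fp(\lambda_3)=0$. As $\ord_\fp(\rho)=0$, it follows that
\[
\ord_\fp(\lambda_1)=\ord_\fp(\lambda_2)=\ord_\fp(1-\lambda_2),
\]
and again $u_2$ is a unit at $\fp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
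Let $e$ be the number of edges of $G$. By \eqref{eq:vertices}, we may assume that $e\geq12(n_0+n_\infty)$. Put $D_0=e/(2n_0)$ and $D_\infty=e/(2n_\infty)$, both of which are at least $6$. Successively delete left vertices of degree less than $D_0$ and right vertices of degree less than $D_\infty$. Fewer than $e$ edges are lost. So there remains a nonempty subgraph in which all left degrees are at least $D_0$ and all right degrees are at least $D_\infty$.

We count nondegenerate walks in this subgraph that start at a fixed left vertex. There are at least $D_0$ choices for $\lambda_1$. There are then at least $D_\infty-1$ choices for $\lambda_2\neq\lambda_1$, and for these $u_1+u_2=1-\lambda_2/\lambda_1\neq0$. Finally, $u_3$ is an injective function of $\lambda_3$, and it has only to avoid $-u_1$, $-u_2$, and $-u_1-u_2$. The number of nondegenerate walks is therefore at least
\[
D_0(D_\infty-1)(D_0-3)\geq\frac{D_0^2D_\infty}4=\frac{e^3}{32\,n_0^2n_\infty}.
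\]
By Lemma \ref{lem:walks}, it is at most $Mn_\infty$. Hence $e\leq(32M)^{1/3}(n_0n_\infty)^{2/3}$. Since $M\ll R^\eps$, the proposition follows from \eqref{eq:vertices} on summing over the types.
\end{proof}

\subsection{Combining the two estimates}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Arrange the norms of $\fr_0(\lambda),\fr_1(\lambda),\fr_\infty(\lambda)$ in increasing order, and suppose that they lie in $[A,2A)$, $[B,2B)$, and $[C,2C)$, where $A\leq B\leq C$ are powers of $2$. Then $ABC\leq X^k$, and in particular $A\leq X$. There are $O((\log2X)^3)$ such triples $(A,B,C)$, so we may fix one.

The group of order $6$ generated by $\lambda\mapsto1-\lambda$ and $\lambda\mapsto1/\lambda$ preserves the radical and induces every permutation of its three parts. At the cost of a factor of $6$, we may therefore prescribe which part lies in which range.

Suppose first that $B\geq X^{(k-1)/3}$. We take $\fr_1(\lambda)$ to be the smallest part. There are $O(A)$ choices for it, and for each we apply Proposition \ref{prop:graph} with $Y=2B$, $Z=2C$, and $R=2X^3$. The number of $\lambda$ is
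\[
\ll X^\eps A\bigl((BC)^{2/3}+C\bigr)\leq X^\eps\Bigl(A^{1/3}X^{2k/3}+\frac{X^k}B\Bigr)\ll X^{(2k+1)/3+\eps}.
\]

Suppose next that $B<X^{(k-1)/3}$. This time we take $\fr_1(\lambda)$ to be the largest part. Write $\fr(\lambda)=\fn_1\cdots\fn_k$ with $\Nm\fn_i\leq X$. Every place in the support of $m(\lambda)$ is infinite or divides some $\fn_i$. Since $k\leq3$, there is an index $i$ such that the infinite places and the primes dividing $\fn_i$ together contribute at least one third of $\|m(\lambda)\|_1=h(1-\lambda)$. Thus $\lambda$ is counted in Proposition \ref{prop:fiber}, with $S$ consisting of the infinite places and the primes dividing $\fr_0(\lambda)\fr_\infty(\lambda)\fn_i$. There are $O(ABX)$ possibilities for $S$, and by \eqref{eq:divisor} each accounts for $\ll X^\eps$ elements. The number of $\lambda$ is
\[
\ll B^2X^{1+\eps}\leq X^{(2k+1)/3+\eps}.\qedhere
\]
\end{proof}

\section{Bounding the number of exceptional coefficients}

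Let $K$ be totally real again, and let $X\geq2$. To pass from radicals back to coefficients, we need the following standard estimate.

\begin{lemma}\label{lem:rankin}
Let $\fn$ be a nonzero integral ideal. The number of elements of $\BB(X)$ all of whose prime factors divide $\fn$ is $\ll(X\,\Nm\fn)^\eps$.
\end{lemma}

\begin{proof}
Such an element generates an ideal of norm at most $X$ that is composed of primes dividing $\fn$. By Rankin's trick and \eqref{eq:divisor}, the number of these ideals is at most
\[
X^\eps\prod_{\fp\mid\fn}\bigl(1-(\Nm\fp)^{-\eps}\bigr)^{-1}\leq X^\eps(1-2^{-\eps})^{-\omega(\fn)}\ll(X\,\Nm\fn)^\eps.
\]
The conjugates of an element of $\BB(X)$ have absolute values between $X^{-1}$ and $X$. By Dirichlet's unit theorem, each ideal therefore has $O((\log X)^{d-1})$ generators in $\BB(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
We start with (i). There are $O(X^2)$ elementary triples in $\BB(X)^3$. For any other exceptional triple, let $\lambda$ be given by Proposition \ref{prop:mazur}, and let $\fg$ be the ideal generated by $a,b,c$. The set $\Sigma(a,b,c)$ consists of the odd primes dividing $abc\,\fg^{-3}$. Hence the squarefree ideal $\fr(\lambda)$ divides
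\[
(2a\fg^{-1})(b\fg^{-1})(c\fg^{-1}),
\]
and so it is a product of three ideals of norm at most $2^dX/\Nm\fg$. For a given $\fg$, Theorem \ref{thm:count} with $k=3$ leaves $\ll(X/\Nm\fg)^{7/3+\eps}$ possibilities for $\lambda$.

Conversely, every prime factor of $abc$ divides $2\fg\,\fr(\lambda)$, an ideal of norm $O(X^3)$. By Lemma \ref{lem:rankin}, each pair $(\fg,\lambda)$ arises from $\ll X^\eps$ triples. The number of exceptional triples is thus
\[
\ll X^2+X^{7/3+\eps}\sum_\fg(\Nm\fg)^{-7/3}\ll X^{7/3+\eps}.
\]

For (ii), fix $c$. There are $O(X)$ pairs $(a,b)\in\BB(X)^2$ for which $(a,b,c)$ is elementary. For any other pair giving an exceptional triple, the ideal $\fr(\lambda)$ divides $(2ac)(b)$, so it is a product of two ideals of norm $O_c(X)$. Theorem \ref{thm:count} with $k=2$ leaves $\ll_cX^{5/3+\eps}$ possibilities for $\lambda$. Every prime factor of $ab$ divides $2c\,\fr(\lambda)$, so by Lemma \ref{lem:rankin} each $\lambda$ arises from $\ll_cX^\eps$ pairs. This proves (ii).
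\end{proof}

Theorem \ref{thm:Q} is part (i) with $K=\Q$.

\end{document}
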